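\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{guess}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ee}{\mathbf e}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\numberwithin{equation}{section}

\begin{document}
\title{S-duality for rigid divisors on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Vafa and Witten [VW] predicted that Euler characteristics of instanton moduli spaces are Fourier coefficients of modular forms. For $SU(2)$ on a rational elliptic surface, Yoshioka [Y] proved this in the form found in [MNVW]: the generating functions are modular once $E_2$ is replaced by its non-holomorphic completion. That surface occurs as a rigid divisor in Calabi--Yau threefolds, and the prediction belongs to a general S-duality conjecture for two-dimensional sheaves on such threefolds [MSW], [AP]. We begin by stating it.

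Let $X$ be a smooth complex projective threefold with $K_X\cong\cO_X$ and $H^1(\cO_X)=0$. Put $\Lambda=H^2(X,\ZZ)/\text{torsion}$ and $V=\Lambda\otimes\mathbb R$. We write the Chern character of a torsion sheaf as $\gamma=(p,\beta,n)$, where $p$ is a divisor class. For $B\in V$ and an ample $J\in V$, set
$$
\beta^B=\beta-pB,\quad n^B=n-\beta B+\tfrac12pB^2,\quad
\mu_{J,B}(\gamma)=\frac{\beta^BJ}{pJ^2},\quad
\langle\gamma,\gamma'\rangle=\beta p'-\beta'p .
$$
Let $\Omega_s(\gamma)\in\mathbb Q$, $s=(J,B)$, be the Joyce--Song invariant of $\mu_s$-semistable sheaves. For $\tau\in\mathbb H$, $\zeta\in V_{\mathbb C}$ and $w\in\mathbb C$, put $\tau_2=\im\tau$, $b=\im\zeta/\tau_2$, $\ee(z)=e^{2\pi iz}$ and
\begin{align*}
\rho_w(\gamma)&=\ee\Big(\frac{p\beta}2-\tau\Big(n+\frac{c_2p}{24}\Big)+\beta\zeta+w\,\beta^bJ\Big)\exp\Big(-\frac{\pi\,pJ^2\,w^2}{2\tau_2}\Big),\\
Q_{jl}&=\frac{\langle\gamma_j,\gamma_l\rangle}{2\pi i(w_j-w_l)}+\frac{p_jp_lJ}{4\pi\tau_2},
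\end{align*}
where $c_2=c_2(X)$. For an effective class $p\ne0$, define
\begin{equation}\label{eq:G}
G_p=\sum_{k\ge1}\frac1{k!}\sum_{\gamma_1,\dots,\gamma_k}(-1)^{\sum_{j<l}p_jp_l^2}
\int\sum_T\prod_{\{j,l\}\in T}Q_{jl}\prod_j\Omega_s(\gamma_j)\rho_{w_j}(\gamma_j)\,dw_j .
\end{equation}
Here the $p_j$ are nonzero effective classes with sum $p$, and $T$ runs over the trees with vertices $1,\dots,k$. The $w_j$ run over distinct horizontal lines, a larger slope corresponding to a higher line. If some slopes are equal, we average over the possible orders. The partition function is $\widehat Z_p=(pJ^2/2\tau_2)^{1/2}G_p$. Its term $k=1$ is the generating function
$$
\sum_{\beta,n}\Omega_s(\gamma)\,\rho_0(\gamma)\exp\big(-2\pi\tau_2(\beta^bJ)^2/pJ^2\big).
$$
The other terms form the completion, and involve only smaller divisors. Up to normalization and sign conventions, \eqref{eq:G} is the instanton generating function of Alexandrov and Pioline [AP]. The conjecture asserts that it converges and that
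\begin{equation}\label{eq:S}
\widehat Z_p\Big(g\tau,\frac{\zeta}{c\tau+d}\Big)
=v(g)^{c_2p/2}\,\frac{|c\tau+d|}{(c\tau+d)^2}\,
\ee\Big(-\frac{c\,p\zeta^2}{2(c\tau+d)}\Big)\widehat Z_p(\tau,\zeta)
\end{equation}
for all $g\in SL_2(\ZZ)$ with bottom row $(c,d)$. Here $v$ is the character of $\eta^2$.

We say that \emph{S-duality holds for $p$} if, for every effective $0<p'\le p$, the invariants grow subexponentially (Definition \ref{def:tame}) and \eqref{eq:S} holds for $p'$ and all ample $J$. We prove two results.
\begin{enumerate}
\item S-duality is invariant under birational maps. A smallest class for which it fails becomes, after flops, either nef or a multiple of one singular exceptional prime divisor (Theorem \ref{thm:1}).
\item S-duality holds for every effective divisor $D$ whose irreducible components are smooth and no multiple of which moves (Theorem \ref{thm:2}).
\end{enumerate}
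In (2) there is no condition on $X$, on the multiplicities, or on how the components meet. When the components are smooth, it covers all divisors in the exceptional locus of a birational contraction. It also covers all divisors lying over a contractible configuration of curves in the base of an elliptic fibration. The divisor corresponding to [Y] is twice the preimage of one $(-1)$-curve. We prove nothing about nef classes.

Earlier results mostly concern multiples of a single surface. For rational surfaces in higher rank, see Manschot [M] and Alexandrov [A], and Mizuno [Mi] for related log Gromov--Witten series. Gholampour and Sheshmani [GS] treat fibres of K3 fibrations, and Sheshmani [S] treats the hyperplane class of the quintic. The conjecture in [AP] was derived for ample classes, and the non-ample case is stated as an open problem in [PS, \S2.3]. The closest work is that of Toda [T2], who showed that a flop multiplies the holomorphic generating function by a Jacobi form. Section 3.4 follows his method and extends it to divisors contracted to curves. Iterated integrals that are smooth across walls and satisfy differential equations go back to [J] and [GMN]. The idea of playing wall-crossing against the blow-up formula is G\"ottsche's [G].

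Section 2 collects some identities. In Section 3 we define the invariants, bound them, and compare them across the boundary of the ample cone. In Section 4 we show that $G_p$ satisfies modular covariant differential equations. It follows that the first failure of \eqref{eq:S} is a combination of theta series whose coefficients do not depend on $J$. We then run the minimal model program for $p$ and show that these coefficients vanish.

\medskip
{\it Notation.} Products of cohomology classes are intersection products. We have $p^2x\equiv px^2\bmod 2$ for $p,x\in\Lambda$, $c_2p\in2\ZZ$, and $\beta\in p^2/2+\Lambda^*$. We write $p'\le p$ if $p-p'$ is effective. Only finitely many effective classes lie below a given one. In all estimates $p$ is bounded by a fixed class, $|\cdot|$ is a Euclidean norm, and $K,\delta$ are positive constants which may change from line to line. We put $q=\ee(\tau)$ and $\rho=\rho_0$.

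\section{Preliminaries}

We set
$$
\Theta(z)=q^{1/12}\ee(-z/2)\prod_{j\ge0}(1-q^j\ee(z))\prod_{j\ge1}(1-q^j\ee(-z)).
$$
This is a constant multiple of $\vartheta_1/\eta$. It is odd, its zeros are $\ZZ+\ZZ\tau$, and $\Theta(z+\tau)=-q^{-1/2}\ee(-z)\Theta(z)$. Moreover
\begin{equation}\label{eq:theta}
\Theta\Big(g\tau,\frac z{c\tau+d}\Big)=v(g)\,\ee\Big(\frac{cz^2}{2(c\tau+d)}\Big)\Theta(\tau,z).
\end{equation}

\begin{lem}\label{lem:cremona}
Fix $\tau$ and $r\ge2$, and write $\Theta(z)^r=\sum_{k\in\ZZ+r/2}a(k)\ee(kz)$. Suppose that functions $g,h$ satisfy
$$
a(k_1)a(k_2)\,g(k_0+k_1+k_2)=a(k_0)\,h(k_0+k_1,k_0+k_2)
$$
for all $k_j\in\ZZ+r/2$. Then $g=0$.
\end{lem}

\begin{proof}
Since $a(-k)=(-1)^ra(k)$, the equation reads
\begin{equation}\label{eq:cr}
a(k-d_1)a(k-d_2)\,g(d_1+d_2-k)=a(k)\,h(d_1,d_2).
\end{equation}
The support $I$ of $a$ is invariant under $r\ZZ$. Suppose that $g(l)\neq0$. Then $h(l-k_2,l-k_1)\ne0$ for all $k_1,k_2\in I$. By \eqref{eq:cr}, $I$ is stable under translation by $k_2-l$, so it is a coset of a subgroup $m\ZZ$. Translation by $1/m$ then preserves the zeros of $\Theta$, so $m=1$. Thus $a$ and $h$ vanish nowhere.

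Comparing $(d_1,d_2)=(0,0)$ with $(1,-1)$, we see that $a(k+1)a(k-1)/a(k)^2$ is a constant $\ee(z_0)$. Hence $\ee(-z)\Theta(z)^r$ is a constant multiple of $\Theta(z+z_0)^r$. The zeros give $z_0\in j\tau+\ZZ$ with $j\in\ZZ$, and quasi-periodicity gives $rj=1$. This is impossible.
\end{proof}

Let $\mathfrak L=\bigoplus_{p\ge0}\mathfrak L_p$, with $\mathfrak L_p=C^\infty(\mathbb H\times V_{\mathbb C})$. For $u\in V$, let $\partial_u$ and $\bar\partial_u$ be the derivatives in $\zeta$ and $\bar\zeta$ along $u$. We make $\mathfrak L$ a graded Lie algebra by
$$
[F,F']=\frac{(-1)^{pp'^2}}{2\pi i}\,(F\,\partial_pF'-F'\,\partial_{p'}F),\qquad F\in\mathfrak L_p,\ F'\in\mathfrak L_{p'}.
$$
Brackets with $\mathfrak L_0$ show that $\ad$ is injective on $\mathfrak L_p$ for $p\ne0$.

Suppose that functions $a_p$ are additive in $p$ and satisfy $\partial_pa_{p'}=\partial_{p'}a_p$. Then multiplication by $a_p$ is a derivation, and multiplication by $\exp a_p$ is an automorphism. In particular we have derivations, given on $\mathfrak L_p$ by
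$$
m_{uu'}=puu',\qquad\nabla_u=\partial_u-2\pi i\,pub,\qquad\overline\nabla_u=\tau_2\bar\partial_u .
$$
For $F\in\mathfrak L_p$, put
$$
F|_kg=v(g)^{-c_2p/2}(c\tau+d)^{-k}\,\ee\Big(\frac{c\,p\zeta^2}{2(c\tau+d)}\Big)F\Big(g\tau,\frac\zeta{c\tau+d}\Big).
$$
Then \eqref{eq:S} says that $G_p|_{-2}\,g=G_p$.

\begin{lem}\label{lem:cov}
We have $[F|_kg,F'|_{k'}g]=[F,F']|_{k+k'+1}\,g$ and
$$
\nabla_u(F|_kg)=(\nabla_uF)|_{k+1}\,g,\qquad\overline\nabla_u(F|_kg)=(\overline\nabla_uF)|_{k-1}\,g .
$$
\end{lem}

\begin{proof}
Use the chain rule, noting that $g$ sends $b$ to $(c\tau+d)b-c\zeta$.
\end{proof}

\begin{lem}\label{lem:shuffle}
Let $R(w_1,\dots,w_k)=\prod_{j<k}\big(2\pi i(w_{j+1}-w_j)\big)^{-1}$.

$(1)$ For a rooted tree, the sum of $R$ over the orderings in which each vertex follows its parent is $\prod\big(2\pi i(w_{\rm child}-w_{\rm parent})\big)^{-1}$.

$(2)$ In any associative algebra,
$$
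\sum_{\sigma\in\mathfrak S_k}R(w_\sigma)X_{\sigma_1}\cdots X_{\sigma_k}
=\frac1k\sum_{\sigma\in\mathfrak S_k}R(w_\sigma)[\cdots[X_{\sigma_1},X_{\sigma_2}],\dots,X_{\sigma_k}].
$$
\end{lem}

\begin{proof}
By partial fractions and induction, $R(w_0,\mathbf a)R(w_0,\mathbf a')$ is the sum of $R(w_0,\mathbf c)$ over the shuffles $\mathbf c$ of the words $\mathbf a,\mathbf a'$. This gives (1). Letting $w_0\to\infty$, we get $\sum R(\mathbf c)=0$ when both words are nonempty. By Ree's criterion the left side of (2) is a Lie polynomial, and (2) is Dynkin's formula.
\end{proof}

\section{Moduli spaces on Calabi--Yau threefolds}

\subsection{Definition of invariants}

A pure two-dimensional sheaf is \emph{semistable} for $s=(J,B)$ if no subsheaf has larger $\mu_s$. Replacing $B$ by $B+\mu J$ lowers all slopes by $\mu$, so it is often enough to consider slope zero. Tensoring with a line bundle $L$ and replacing $B$ by $B+L$ preserves semistability, $\beta^B$ and $n^B$.

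Let $\mathfrak g$ be the Lie algebra with basis $x^\gamma$ and bracket
$$
[x^\gamma,x^{\gamma'}]=(-1)^{\langle\gamma,\gamma'\rangle+1}\langle\gamma,\gamma'\rangle\,x^{\gamma+\gamma'}.
$$
Integration against the Behrend function is a Lie homomorphism to $\mathfrak g$ from the virtually indecomposable elements of the Hall algebra [JS, Thm.~5.14]; our $x^\gamma$ is $-\tilde\lambda^\gamma$ there. If $\cM$ is the category of semistable sheaves of a given slope, then $\log1_{\cM}$ maps to $\sum\Omega_s(\gamma)x^\gamma$. This defines $\Omega_s$.

The wall-crossing formula [JS, Thm.~5.18] says that
\begin{equation}\label{eq:prod}
\prod_\mu\exp\Big(\sum_{\mu_s(\gamma)=\mu}\Omega_s(\gamma)x^\gamma\Big),
\end{equation}
ordered by decreasing $\mu$, does not depend on $s$. More precisely, form this product with finitely many free generators and factor it again according to $\mu_{s'}$. The new exponents are universal Lie polynomials, and they give
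\begin{equation}\label{eq:wall}
\Omega_{s'}(\gamma)x^\gamma=\sum_{\gamma_1+\dots+\gamma_k=\gamma}U(\gamma_1,\dots,\gamma_k)\prod_j\Omega_s(\gamma_j)\,[\cdots[x^{\gamma_1},x^{\gamma_2}],\dots,x^{\gamma_k}].
\end{equation}
The coefficient $U$ is bounded in terms of $k$. Suppose that the $\gamma_j$ split into two groups, and that all slopes of the first exceed all slopes of the second for both $s$ and $s'$. Then $U=0$, because the two groups can be factored separately.

We also need points on the boundary of the ample cone. By a \emph{primitive contraction} we mean the contraction $\varphi:X\to Y$ of an extremal ray on which some effective divisor is negative. There are three types.
\begin{itemize}
\item Type I: $\varphi$ is small.
\item Type II: $\varphi$ contracts a prime divisor $E$ to a point.
\item Type III: $\varphi$ contracts a prime divisor $E$ to a curve $C$.
\end{itemize}
In type III, $C$ is smooth, $\varphi$ is the blow-up of $C$, and $E\to C$ is a conic bundle, possibly singular [W1], [W2]. We write $f$ for its fibre, so $Ef=-2$. In type I we put $E=0$ and $f=0$.

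Let $\varphi$ be of type I or III, and let $\alpha_0$ be a contracted curve. Let $A$ be the pull-back of a very ample divisor on $Y$, let $H$ be very ample on $X$, and put $J_\epsilon=A+\epsilon H$ for $0\le\epsilon\le1$. Fix a small $\delta_0>0$, and call $B$ \emph{admissible} if $\delta_0<|B\alpha_0|<2\delta_0$. For a sheaf with $p=rE\neq0$, the number $\beta A$ is an integer, while $pBA=r(AC)(Bf)$. Hence
\begin{equation}\label{eq:gap}
|\beta^BA|\ge\delta\qquad(p=rE\ne0,\ B\text{ admissible}).
\end{equation}

At $J_0=A$ we use only admissible $B$. A pure sheaf is then called semistable of slope zero if $\theta=\beta^BA$ vanishes on it and is $\le0$ on its subsheaves. By \eqref{eq:gap} this forces $p\notin\ZZ E$, so $pA^2>0$. Other slopes are obtained by adding multiples of $A$ to $B$.

\subsection{A Bogomolov type inequality}

We call $\cE=\cE_B(\gamma)=K_0\,pH^2-n^B$ the \emph{energy}, where $K_0$ is a large constant. It is additive in $\gamma$. Put $\kappa=\max(\epsilon,\operatorname{dist}(Bf,\ZZ))$ in type III, and $\kappa=1$ in type I.

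\begin{lem}\label{lem:bog}
Let $F$ be semistable of slope zero for $(J,B)$.

$(1)$ If $J$ lies in a fixed compact set of ample classes, then $\cE\ge1$ and $|\beta^B|^2\le K\cE$.

$(2)$ If $J=J_\epsilon$, then $\cE\ge1$ and $|\beta^B|\le K\cE/\kappa$.

The constants do not depend on $B$ or $\epsilon$.
\end{lem}

\begin{proof}
We first prove (2), by estimating sections in the manner of Le Potier and Simpson. In type III we have $R^1\varphi_*\cO(E)=\omega_C$. So for large $m$ there is an extension
$$
0\to\cO\to\mathcal V\to\cO(-E-mA)\to0
$$
which does not split on the general fibre. On that fibre $\mathcal V^*$ has no cohomology, so $\mathcal V$ is semistable there.

Let $\cU$ be a line bundle or, in type III, a twist of $\mathcal V$. Put $u=c_1(\cU)/\operatorname{rk}\cU$ and $x=B-u$. In type III, $uf$ takes all integer values. We claim that
\begin{equation}\label{eq:hom}
\dim\Hom(\cU,F)\le
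\begin{cases}K(1+|x|)^2&\text{if }xf\le1,\\ K(1+|x|)^2/\epsilon&\text{if }\epsilon>0.\end{cases}
\end{equation}
After twisting, we may assume that $\cU$ is $\cO$ or $\mathcal V$.

Let $I$ be a pure two-dimensional quotient of a sum of copies of $\cU$. A fixed twist of $I$ is globally generated. It is therefore filtered by boundedly many structure sheaves of subschemes and a sheaf of dimension $\le1$. Hence $\beta(I)$ is the sum of a bounded class and an effective class. If $p(I)=rE$, then $I$ is also filtered by quotients of sums of $\cU(-jE)|_E$ with $j\geq0$. Semistability on the general fibre then gives $\beta^u(I)A\ge r(AC)$.

Suppose that $\cU(jA)\to F$ is nonzero, with image $I(jA)$, and put $p'=p(I)$. Semistability of $F$ gives
$$
j\,p'AJ_\epsilon+\beta^u(I)J_\epsilon-p'xJ_\epsilon\le0 .
$$
If $p'\notin\ZZ E$, then $p'A^2>0$ and $j\le K(1+|x|)$. If $p'=rE$, we get
$$
\epsilon jr\,EAH+r(AC)(1-xf)\le K\epsilon(1+|x|).
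$$
Thus $j\le K(1+|x|)$ if $xf\le1$, and $j\le K(1+|x|)/\epsilon$ in general. (For $\epsilon=0$ and $xf\le1$ we have $xf<1$, so $p'=rE$ does not occur.)

Now let $I\subset F$ be generated by all maps from $\cU$. Semistability gives $\beta(I)A\le K(1+|x|)$. For general $\Sigma\in|A|$, the first filtration above bounds $h^1(I\otimes\cU^*|_\Sigma)$. So $h^0(I\otimes\cU^*|_\Sigma)\le K(1+|x|)$ by Riemann--Roch. Each twist by $-A$ lowers $h^0(I\otimes\cU^*)$ by at most this number. With the bound on $j$, this proves \eqref{eq:hom}.

The sheaf $F^D=\mathcal Ext^1(F,\cO)$ is semistable of slope zero for $(J,-B)$, and $\operatorname{Ext}^2(\cU,F)^*=\Hom(\cU^*,F^D)$. Also $\chi(\cU,F)=\operatorname{rk}(\cU)\,n^u+O(1)$. Therefore
\begin{equation}\label{eq:affine}
n^B+\beta^Bx\le
\begin{cases}K(1+|x|)^2&\text{if }|xf|\le1,\\ K(1+|x|)^2/\epsilon&\text{if }\epsilon>0.\end{cases}
\end{equation}
The left side is affine in $x$, so we may take convex combinations of points at bounded distance. The first bound then extends to all real $x$ with $|xf|\le\operatorname{dist}(Bf,\ZZ)$, and the second to all real $x$. Taking $x=0$, and then $x$ in the direction of $\beta^B$, we get (2).

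For (1), argue in the same way with $A=H$ and $f=0$, using that $ZH\le K\,ZJ$ for effective curves $Z$. The first bound in \eqref{eq:affine} then holds for all $x$, and we take $x=\delta\beta^B$.
\end{proof}

Thus only finitely many classes of bounded energy occur along a compact path of parameters, and the usual finiteness statements follow. By Grothendieck's lemma, the Harder--Narasimhan filtration of a given sheaf changes only finitely often along a segment. This includes $\epsilon=0$, because a subsheaf which destabilizes for some $J_\epsilon$ but not for $J_0$ has $H$-degree bounded below. By induction on $p$, every semistable sheaf of class $\gamma$ is an iterated extension of sheaves which are semistable for a fixed rational ample class and whose classes lie in a finite set.

Hence the semistable sheaves of class $\gamma$ are bounded, and $\gamma$ meets finitely many walls. In particular $\Omega_{J_0,B}$ is defined, and \eqref{eq:wall} relates it to the invariants for small $\epsilon>0$.

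\subsection{Growth of the invariants}

\begin{defn}\label{def:tame}
A class $p$ is \emph{tame} if, for every $t>0$ and every compact set of ample $J$, there is $K$ with $|\Omega_{J,B}(\gamma)|\le Ke^{t\cE_B(\gamma)}$ for all $B$ and all $\gamma=(p,\beta,n)$ of slope zero.
\end{defn}

\begin{lem}\label{lem:growth}
$(1)$ Suppose that all $p'\le p$ are tame. Then there is $M$ such that, for every $t>0$, we have $|\Omega_{J_\epsilon,B}(\gamma)|\le K\kappa^{-M}e^{t\cE}$ for all $\gamma=(p,\beta,n)$ of slope zero.

$(2)$ Suppose that all $p'<p$ are tame. Then $p$ is tame in each of the following cases.
\begin{enumerate}
\item[(a)] The estimate of Definition \ref{def:tame} holds for one ample $J$.
\item[(b)] The form $x\mapsto px^2$ is positive definite on a plane in $V$.
\item[(c)] $p\notin\ZZ E$, and the estimate holds at $J_0$ for all admissible $B$ with $B\alpha_0>0$.
\end{enumerate}
\end{lem}

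\begin{proof}
We use induction on $p$. Start at a point where $\gamma$ is the class of a semistable sheaf of slope zero and energy $\cE$. We move $(J,B)$ along a path, given by rational functions of bounded degree, on which $\gamma$ keeps slope zero. Suppose that along the path the energy stays below $K\cE$, that $\kappa\ge\kappa_0$ (with $\kappa_0=1$ in a compact set of ample classes), and that $B$ moves by at most $K\cE/\kappa_0$.

By \eqref{eq:wall}, each jump of $\Omega(\gamma)$ is a sum over decompositions of $\gamma$ into at least two classes of semistable sheaves of slope zero. Their energies are positive and add up to that of $\gamma$. By Lemma \ref{lem:bog}, the number of decompositions met along the whole path, and their Euler pairings, are bounded by a power of $K\cE/\kappa_0$. Each decomposition causes boundedly many jumps. By induction, the total change of $\Omega(\gamma)$ is
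\begin{equation}\label{eq:negl}
O(\kappa_0^{-M}e^{t\cE})\quad\text{for every }t>0 .
\end{equation}
It remains to choose the paths.

(1) Increase $\epsilon$ to $1$ along $B_\epsilon=B+\lambda(\epsilon)A$, with $\lambda$ determined by $\beta^{B_\epsilon}J_\epsilon=0$. If the path starts at $\epsilon_1$, then $\lambda=(\epsilon-\epsilon_1)\beta^BH/pAJ_\epsilon$. So $|\lambda|\le K|\beta^B|$, even when $p\in\ZZ E$. The number $\kappa$ does not decrease, and
$$
\frac{d\cE}{d\epsilon}=-\frac{\epsilon\,(\beta^{B_\epsilon}H)^2}{pAJ_\epsilon}\le0 .
$$
Now apply \eqref{eq:negl} and tameness at $J_1$.

(2a) Move $J$ along a segment, and add to $B$ the multiple $\lambda J$ which keeps the slope zero. Then $|\lambda|\le K|\beta^B|$. By Lemma \ref{lem:bog}(1), the energy stays below $K\cE$.

(2b) Fix an ample $J$. Choose $x$ with $pJx=0$ and $px^2>0$, and change its sign if necessary so that $\beta^Bx\le0$. Along $B+\lambda x$, $\lambda\geq0$, the slope stays zero and the energy decreases. The energy becomes negative for some $\lambda\le K\cE^{1/2}$, and there the invariant vanishes.

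(2c) Move to $J_1$ as in (2a), and twist by a line bundle so that $B$ is bounded. Add a bounded vector to $B$, correcting the slope by a multiple of $A$, so that $B$ becomes admissible with $B\alpha_0>0$. Then follow the path of (1) backwards to $\epsilon=0$. Since $pA^2>0$, we have $|\lambda|\le K|\beta^B|\le K\cE^{1/2}$. So the energy stays below $K\cE$.
\end{proof}

\subsection{Flops and reflections}

Let $\varphi$ be of type I or III. Below, $\alpha$ runs over the effective classes in the contracted ray. Let $N_\alpha=\Omega(0,\alpha,1)$ be the invariant of one-dimensional stable sheaves with $\chi=1$. We use the multiple cover formula
\begin{equation}\label{eq:mc}
\Omega(0,\alpha,n)=\sum_{k\mid(\alpha,n)}N_{\alpha/k}/k^2 .
\end{equation}
By [T1, \S6] it is equivalent to the Gopakumar--Vafa form of the stable pair series. That form holds on every projective Calabi--Yau threefold by [P], [IP] and [DIW].

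We recall the perverse hearts ${}^{-1}\!\Per(X/Y)$ and ${}^0\!\Per(X/Y)$ of [B], [V]. They are tilts of $\operatorname{Coh}X$, and are module categories over finite $\cO_Y$-algebras. A sheaf on finitely many fibres lies in the torsion-free class of the first (resp.\ second) tilt exactly when all its Harder--Narasimhan factors have $\chi\le0$ (resp.\ $\chi<0$).

If all the factors have $\chi>0$, the sheaf is globally generated and has no $H^1$. It is then filtered by $\chi$ quotients of structure sheaves of scheme-theoretic fibres, so
\begin{equation}\label{eq:mult}
|\alpha|\le K|\chi| .
\end{equation}
By duality, \eqref{eq:mult} also holds if all the factors have $\chi<0$. In particular only finitely many $N_\alpha$ are nonzero.

In type I, let $X^+$ be the flop, and identify $V$ with $H^2(X^+,\mathbb R)$ by strict transform. In type III, put $X^+=X$, and make this identification by the reflection $u\mapsto u+(uf)E$. In both cases the contracted classes on $X^+$ are the $-\alpha$. A superscript $+$ refers to $X^+$.

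\begin{lem}\label{lem:phi}
We have $N^+_{-\alpha}=N_\alpha$ and
\begin{equation}\label{eq:cubic}
(u^3)^+=u^3-\sum N_\alpha(u\alpha)^3,\qquad(c_2u)^+=c_2u+2\sum N_\alpha\,u\alpha .
\end{equation}
There is a derived equivalence $\Phi$ over $Y$ which takes ${}^{-1}\!\Per(X/Y)$ to ${}^0\!\Per(X^+/Y)$. On torsion objects it preserves $p$ and $\chi$, and sends $\beta$ to $\beta-\frac12\sum N_\alpha(p\alpha)\alpha$.
\end{lem}

\begin{proof}
In type I this is known. The equivalence is Bridgeland's [B]. For a $(-1,-1)$-curve, it sends a line bundle of degree $0$ or $1$ on the curve to its strict transform [V], and Riemann--Roch gives the action on classes. In general the contraction deforms locally to one of disjoint $(-1,-1)$-curves, $N_\alpha$ of which have class $\alpha$; see [BKL], [K] and [T2, \S2].

In type III, let $g_C$ be the genus of $C$. The stable sheaves with $\chi=1$ are the structure sheaves of the fibres and of the lines in them. The fibres form the smooth curve $C$, so $N_f=2g_C-2$.

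Embed $E$ in a $\mathbb P^2$-bundle $P$ over $C$. The scheme of lines is the zero scheme of a section of a rank $3$ bundle on the dual bundle. The resulting obstruction theory has the same $K$-class as the one coming from $X$. Indeed $T_X-\cO_X(E)=T_P-\cO_P(E)$ on $E$, and $\cO_X(E)$ has no cohomology on a line. So $N_{f/2}$ is the Euler number of this bundle, which is twice the degree of the discriminant:
$$
N_{f/2}=2(8-8g_C-E^3).
$$
With $c_2E=12(1-g_C)-2E^3$, this gives \eqref{eq:cubic}.

Pull-back to $E$ followed by push-forward to $X$ is a spherical functor $D^b(C)\to D^b(X)$ [AL]. The reason is that $E\to C$ is flat, with $R\varphi_*\cO_E=\cO_C$ and $R\varphi_*\cO_E(E)=\omega_C[-1]$. Let $\mathbb T$ be its twist, and put $\Phi=\cO(E)\otimes\mathbb T^{-1}$. From the defining triangle,
$$
\mathbb T(\cO_f)=\cO_f[-1],\qquad\mathbb T(\cO_{\ell'})=\cO_\ell(-1)[1],\qquad\mathbb T(\cO_{\mathbb P^1}(1))=\cO_{\mathbb P^1}(-1)[1].
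$$
Here $\ell+\ell'$ is a singular fibre, possibly a double line, and $\mathbb P^1$ is a smooth fibre.

By [V, \S3.5], the simple objects of ${}^{-1}\!\Per$ over a point of $C$ are $\cO_f$ and the $\cO(-1)[1]$ on the reduced components. Those of ${}^0\!\Per$ are $\omega_f[1]$ and the $\cO(-1)$. So $\Phi$ matches the simple objects, and these determine the two t-structures.

Finally $\Phi(L)=L$ for line bundles with $Lf=0$, and
$$
[\Phi\cO(-E)]=[\cO(E)]-(2g_C-2)[\omega_f].
$$
Since $\Phi$ preserves Euler pairings, pairing a torsion object with $\cO_f$, with these $L$, and with $\cO(-E)$ gives the stated action on $p$, $\chi$ and $\beta$.
\end{proof}

We set
$$
\Pi_p=\ee\Big(-\frac14\sum N_\alpha(p\alpha)^2\Big)\prod_\alpha\Theta(\alpha\zeta)^{N_\alpha\,p\alpha},
$$
and expand it in the region where $0<b\alpha<1$ for all $\alpha$ with $N_\alpha\ne0$.

\begin{prop}\label{prop:flop}
Let $p\notin\ZZ E$, and let $B$ be admissible with $B\alpha_0>0$. Summing over the classes $\gamma=(p,\beta,n)$ of slope zero, we have
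$$
\sum\Omega^+_{J_0,B}(\gamma)\rho^+(\gamma)=\Pi_p\sum\Omega_{J_0,B}(\gamma)\rho(\gamma).
$$
The left side is zero if $p$ is not effective on $X^+$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the abelian category of torsion sheaves on which $\theta=\beta^BA$ vanishes and on whose subsheaves $\theta\le0$. It contains the category $\mathcal S$ of sheaves on finitely many fibres. Its pure two-dimensional objects form the category $\cM$ of semistable sheaves of slope zero. The maximal subsheaf of dimension $\le1$ of an object of $\mathcal W$ lies in $\mathcal S$.

Write ${}^{-1}\!\Per=\langle\widetilde\cF[1],\mathcal T\rangle$ and $\cF=\widetilde\cF\cap\mathcal S$. An object of $\widetilde\cF$ which is not in $\mathcal S$ is two-dimensional, lies on $E$, and has $\theta<0$. So for an object of $\mathcal W$, the maximal quotient in $\widetilde\cF$ lies in $\cF$.

Let $\mathcal N\subset\mathcal W$ consist of the objects with no nonzero map from $\mathcal S\cap\mathcal T$, and put $\cM'=\mathcal N\cap\mathcal T$. We can filter an object of $\mathcal N$ either by dimension or by the torsion pair. In the Hall algebra this gives
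\begin{equation}\label{eq:hall}
1_{\cF}*1_{\cM}=1_{\mathcal N}=1_{\cM'}*1_{\cF}.
\end{equation}
The same holds on $X^+$ with ${}^0\!\Per$. A class $(0,\alpha,-j)$ in $\cF$ has energy $j+B\alpha$, where $j\geq0$. A class $(0,-\alpha,-j)$ in $\cF^+$ has energy $j-B\alpha\ge j/2$, by \eqref{eq:mult}. With Lemma \ref{lem:bog}(2), this shows that all products are finite in each class.

We claim that $\cM'$ consists of the torsion objects $F$ of the perverse heart such that $\theta(F)=0$, all subobjects have $\theta\le0$, and no nonzero subobject lies on finitely many fibres.

Let $F$ be such an object. Its subobject $H^{-1}(F)[1]$ must vanish, so $F\in\mathcal T$. If $F'\subset F$ is a subsheaf, its $\mathcal T$-part is a perverse subobject, and $\theta$ is at least $\theta(F')$ on it. Hence $F\in\cM'$. Conversely, a perverse subobject of $F\in\cM'$ is a sheaf in $\mathcal T$ whose map to $F$ has kernel in $\widetilde\cF$. So it has $\theta\le0$, and it is zero if it lies in $\mathcal S$. This proves the claim.

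It follows that $\Phi$ identifies $\cM'$ with its analogue on $X^+$. The identification respects extensions and Behrend functions.

By \eqref{eq:hall}, $\log1_{\cM'}$ is the conjugate of $\log1_{\cM}$ by $1_{\cF}$. We integrate and replace $x^\gamma$ by $\rho(\gamma)$. For $\xi=(0,\alpha,-j)$, the operator $\ad\sum_kx^{k\xi}/k^2$ becomes multiplication by $(p\alpha)\log(1-q^j\ee(\alpha\zeta))$. By \eqref{eq:mc}, the conjugations on $X$ and on $X^+$ become multiplication by
$$
\prod_{\alpha,\ j\ge0}(1-q^j\ee(\alpha\zeta))^{N_\alpha p\alpha}
\quad\text{and}\quad
\prod_{\alpha,\ j\ge1}(1-q^j\ee(-\alpha\zeta))^{-N_\alpha p\alpha}
$$
respectively. Since $n+c_2p/24=\chi-c_2p/24$, Lemma \ref{lem:phi} gives
$$
\frac{\rho^+(\Phi\gamma)}{\rho(\gamma)}=\ee\Big(-\frac14\sum N_\alpha(p\alpha)^2\Big)\prod_\alpha\big(q^{1/12}\ee(-\alpha\zeta/2)\big)^{N_\alpha p\alpha}.
$$
These three factors combine to give $\Pi_p$.
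\end{proof}

\section{Transformation of $\widehat Z_p$}

\subsection{Convergence}

A direct computation gives
$$
[\rho_{w_1}(\gamma_1),\rho_{w_2}(\gamma_2)]=(-1)^{p_1p_2^2}\,2\pi i(w_2-w_1)\,Q_{12}\,\rho_{w_1}(\gamma_1)\rho_{w_2}(\gamma_2).
$$
Taking $w_1=w_2$ and using $2p_1\beta_2\equiv p_1p_2^2\bmod2$, we see that $x^\gamma\mapsto\rho_w(\gamma)$ is a Lie homomorphism for each $w$.

The logarithmic derivatives $\partial_u\log\rho_w(\gamma)$ do not depend on $\zeta$. So an iterated bracket is a sum over the trees in which each vertex follows its parent. Put $G=\sum G_p$. By Lemma \ref{lem:shuffle}, the definition \eqref{eq:G} is equivalent to
\begin{equation}\label{eq:op}
\ad G=\sum_k\sum_{\gamma_1,\dots,\gamma_k}\int R(w)\,h_1\cdots h_k\,dw,\qquad h_j=\Omega_s(\gamma_j)\ad\rho_{w_j}(\gamma_j).
\end{equation}

\begin{lem}\label{lem:merge}
Replace the invariants by arbitrary numbers, only finitely many of them nonzero. Then \eqref{eq:op} depends only on the ordered product $\mathbb A$ in \eqref{eq:prod}.
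\end{lem}

\begin{proof}
Move all the lines to the real axis, keeping their order. If $w_j$ lies above $w_{j+1}$, apply
$$
\frac1{2\pi i(u-i0)}=\frac1{2\pi i(u+i0)}+\delta(u),\qquad u=w_{j+1}-w_j,
$$
where $\delta(u)$ is the Dirac measure. The Dirac terms join blocks of descending lines. Averaging over ties gives the factor $1/m!$ to $m$ equal slopes in one block, independently for different blocks. So each block sums to the image of $\mathbb A-1$ under $\ad\rho_w$, and the remaining kernel does not involve the slopes.
\end{proof}

We now let the stability condition $s$ in \eqref{eq:G} vary independently of the class $J$ appearing in $\rho_w$ and $Q$.

\begin{prop}\label{prop:conv}
Assume that all $p'\le p$ are tame, and let $s=(J',B)$ with $J'$ ample. For $J$ near $J'$, the series $G_p$ converges absolutely and locally uniformly, with all its derivatives, on $\mathbb H\times V_{\mathbb C}$. It is locally constant in $s$.

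Hence $G_p$ is a smooth function of $(\tau,\zeta,J)$ and does not depend on $B$. It satisfies \eqref{eq:S} for $\tau\mapsto\tau+1$. For $x,x'\in\Lambda$,
\begin{equation}\label{eq:ell}
G_p(\zeta+x'+\tau x)=(-1)^{px^2+px'^2}\ee(\tau px^2/2+px\zeta)\,G_p(\zeta).
\end{equation}
\end{prop}

\begin{proof}
Put $\|\gamma\|=1+|\beta|^2+|n|$ and $\mu=\mu_s(\gamma)$, and define
$$
W_s(\gamma)=\cE_B(\gamma)+pJ'^2\mu^2=\cE_{B+\mu J'}(\gamma)+\tfrac12pJ'^2\mu^2 .
$$
By Lemma \ref{lem:bog}(1), $W_s(\gamma)\ge\delta\|\gamma\|$ whenever $\Omega_s(\gamma)\ne0$. Locally uniformly in $(\tau,\zeta)$,
\begin{equation}\label{eq:size}
|\rho_w(\gamma)|\le K\exp\Big(-2\pi\tau_2W_{J,b}(\gamma)+\frac{\pi pJ^2}{2\tau_2}\big((\im w-2\tau_2\mu_{J,b})^2-(\operatorname{Re}w)^2\big)\Big).
\end{equation}
We place $w_j$ at height $2\tau_2\mu_s(\gamma_j)+O(1)$, with the lines at least $1$ apart. Both $W_{J,b}-W_s$ and $(\mu_{J,b}-\mu_s)^2$ are at most $K|J-J'|\,\|\gamma\|+O(\|\gamma\|^{1/2})$ in absolute value. So for $J$ near $J'$, each integral is $O(\exp(-\delta\tau_2\sum\|\gamma_j\|))$. Tameness now gives convergence. Derivatives only add polynomial factors.

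Let $s'$ be at a small distance $d$ from $s$, and consider a nonzero term of \eqref{eq:wall}. By the vanishing property of $U$, its slopes $\mu_s(\gamma_j)$ differ by at most $Kd\max\|\gamma_j\|^{1/2}$. Therefore
$$
\sum W_s(\gamma_j)-W_s(\gamma)=\sum p_jJ'^2\big(\mu_s(\gamma_j)-\mu_s(\gamma)\big)^2\le\tfrac12\sum W_s(\gamma_j).
$$
So $W_s(\gamma)\ge\delta\sum\|\gamma_j\|$. If we substitute \eqref{eq:wall} in the series for $s'$, the multiple series still converges absolutely. By Lemma \ref{lem:merge}, the series for $s$ and $s'$ agree when the $\gamma_j$ are restricted to any finite set. Hence they agree.

The law for $\tau\mapsto\tau+1$ follows from $n+c_2p/12\in\ZZ$. The law \eqref{eq:ell} follows by tensoring with line bundles and using the independence of $B$.
\end{proof}

\subsection{Differential equations}

Put $\sigma=m_{JJ}$, and let $d_u$ be the derivative in $J$ along $u$.

\begin{prop}\label{prop:pde}
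If all $p'\le p$ are tame, then in degree $p$ we have
\begin{align*}
\nabla_JG&=0,\\
\sigma\overline\nabla_uG-m_{uJ}\overline\nabla_JG&=\tfrac1{2i}\,[\sigma G,m_{uJ}G],\\
\sigma\,d_uG-\tfrac1\pi\nabla_u\overline\nabla_JG&=\tfrac1{2\pi i}\,[\sigma G,\nabla_uG].
\end{align*}
\end{prop}

\begin{proof}
We keep $s$ fixed. The functions $\rho_w=\rho_w(\gamma)$ satisfy
$$
\frac{\partial\rho_w}{\partial w}=\nabla_J\rho_w,\qquad
\overline\nabla_u\rho_w=\pi w\,m_{uJ}\rho_w,\qquad d_u\rho_w=w\nabla_u\rho_w .
$$
The first equation follows because $R(w)$ is invariant under simultaneous translation of the $w_j$.

Put $\mathbf G=\ad G$, and let $\mathbf G'$ be \eqref{eq:op} with an extra factor $w_k$. For a derivation $a$, set
$$
I_a=\sum\int R(w)\sum_jw_j\,h_1\cdots a(h_j)\cdots h_k\,dw .
$$
Write $w_j=w_k-\sum_{l\ge j}(w_{l+1}-w_l)$. Each difference cancels one factor of $R$, and then the integral splits as a product. Hence
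$$
I_a=a(\mathbf G')-\tfrac1{2\pi i}\,a(\mathbf G)\mathbf G .
$$
If $a$ commutes with $\sigma$, it follows that $\sigma(I_a)-a(I_\sigma)=\frac1{2\pi i}[\sigma\mathbf G,a\mathbf G]$. We have $\pi I_{m_{uJ}}=\overline\nabla_u\mathbf G$ and $I_{\nabla_u}=d_u\mathbf G$. Take $a=m_{uJ}$ and $a=\nabla_u$, and use the injectivity of $\ad$.
\end{proof}

Let $\mathsf S\in SL_2(\ZZ)$ act by $\tau\mapsto-1/\tau$, and put $\Delta_p=G_p-G_p|_{-2}\mathsf S$.

\begin{lem}\label{lem:defect}
Suppose that $p$ is tame and that S-duality holds for all $p'<p$. Then
\begin{equation}\label{eq:defect}
\Delta_p=(pJ^2)^{-1/2}\sum_\beta c_\beta(\tau)\,\ee(\beta\zeta)\exp\big(-2\pi\tau_2(\beta^bJ)^2/pJ^2\big),
\end{equation}
where $c_\beta$ does not depend on $\zeta$ or $J$.

If $px^2$ is positive definite on a plane, then $\Delta_p=0$. In any case, \eqref{eq:defect} is real analytic in $(\zeta,J)$ wherever $pJ^2>0$.
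\end{lem}

\begin{proof}
By Lemma \ref{lem:cov}, $G|_{-2}\mathsf S$ also satisfies Proposition \ref{prop:pde}. The right sides involve only smaller classes, so $\Delta_p$ satisfies the homogeneous equations. The law \eqref{eq:ell} is preserved by $\mathsf S$. So $\Delta_p$ has a Fourier expansion \eqref{eq:defect}, a priori with coefficients $c_\beta(\tau,b,J)$.

The function multiplying $c_\beta$ is proportional to $\int\rho_w\,dw$, and hence solves the homogeneous equations. The first two equations then say that $c_\beta$ is independent of $b$. The third says that it is independent of $J$.

By \eqref{eq:ell}, for $x\in\Lambda$ we have
\begin{equation}\label{eq:flow}
c_{\beta+px}=\pm\,\ee\big(-\tau(\beta x+px^2/2)\big)\,c_\beta .
\end{equation}
Fourier coefficients of a continuous function are bounded. So if some $c_\beta\ne0$, the form $px^2-2(pJx)^2/pJ^2$ is negative semi-definite. This excludes a positive plane. Also, by \eqref{eq:flow}, $c_\beta=0$ unless $\beta$ vanishes on the radical of $px^2$. Hence \eqref{eq:defect} is a finite combination of Siegel theta series of a lattice with one positive direction.
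\end{proof}

\subsection{The boundary of the ample cone}

Let $\varphi$ be of type I or III, and let $p\notin\ZZ E$. For admissible $b$, define $G_p(J_0)$ by \eqref{eq:G} with $J=J_0$ and $s=(J_0,b)$, using only classes $p_j\notin\ZZ E$.

\begin{lem}\label{lem:limit}
If all $p'\le p$ are tame and $b$ is admissible, then $G_p(J_0)$ converges absolutely and equals $\lim_{\epsilon\to0}G_p(J_\epsilon)$.
\end{lem}

\begin{proof}
We compute $G_p(J_\epsilon)$ with $s=(J_\epsilon,b)$, and write $W=W_s$. Call a class of slope $\mu$ with nonzero invariant \emph{bad} if its divisor lies in $\ZZ E$ or if $B=b+\mu J_\epsilon$ is not admissible.

A bad class has $W\ge\delta/\epsilon$. Indeed, if $B$ is not admissible, then $|\mu|\ge\delta/\epsilon$, while the degree of its divisor against $J_\epsilon^2$ is at least $\delta\epsilon$. If $B$ is admissible and the divisor lies in $\ZZ E$, then \eqref{eq:gap} and $\beta^BJ_\epsilon=0$ give $|\beta^B|\ge\delta/\epsilon$, and Lemma \ref{lem:bog}(2) applies.

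By Lemma \ref{lem:bog}(2), all classes that occur are bounded by polynomials in $W$ and $1/\epsilon$. By Lemma \ref{lem:growth}(1) and \eqref{eq:size}, the terms containing a bad class therefore contribute $O(\epsilon^{-K}e^{-\delta/\epsilon})$. This tends to zero.

For the other classes, $\kappa\ge\delta$ and $W\ge\delta(|\beta|+|n|)$, uniformly for $0\le\epsilon\le1$. So their terms have a common summable majorant. For a fixed tuple of classes, the invariants and the order of the slopes are constant for small $\epsilon>0$. This order refines that of $\mu_{J_0,b}$, and \eqref{eq:prod} is unchanged for each value of $\mu_{J_0,b}$.

Dominated convergence and Lemma \ref{lem:merge} now identify the limit with $G_p(J_0)$. The rearrangement is allowed because $W$ is additive on classes of equal slope.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $p\notin\ZZ E$, and suppose that S-duality holds on $X$ for all $p'<p$. Suppose that on $X^+$ the class $p$ either satisfies S-duality or is not effective. Then S-duality holds for $p$ on $X$.
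\end{prop}

\begin{proof}
By Lemma \ref{lem:growth}(1), the left side of Proposition \ref{prop:flop} has coefficients $O(e^{t\cE})$ for every $t>0$. So has $\Pi_p^{-1}$, since its expansion converges for every $\tau$ when $b=B$. Hence $p$ is tame on $X$, by Lemma \ref{lem:growth}(2c).

Since $A\alpha=0$, the factor $\rho_w/\rho$ at $J_0$ is the same on $X$ and $X^+$. It depends only on the divisor class and the slope. So Proposition \ref{prop:flop} holds for each slope with $\rho_w$ in place of $\rho$.

Multiplication by $\Pi_p$ respects brackets, because $a_p=(p\alpha)\log\Theta(\alpha\zeta)$ satisfies $\partial_pa_{p'}=\partial_{p'}a_p$. The constant in $\Pi_p$ accounts for the change of the sign $(-1)^{pp'^2}$ in \eqref{eq:cubic}. Therefore
$$
G_p^+(J_0)=\Pi_p\,G_p(J_0)
$$
for admissible $b$ with $b\alpha_0>0$. By \eqref{eq:theta} and \eqref{eq:cubic}, multiplication by $\Pi_p$ also intertwines the actions of $\mathsf S$ on $X$ and $X^+$.

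For each $\tau$ there is a nonempty open set of $\zeta$ for which both $b$ and its transform $\tau b-\zeta$ are admissible and positive on $\alpha_0$. On this set Lemma \ref{lem:limit}, applied on both sides, gives
$$
\Pi_p\lim_{\epsilon\to0}\Delta_p(J_\epsilon)=\lim_{\epsilon\to0}\Delta_p^+(J^+_\epsilon)=0 .
$$
By analyticity, \eqref{eq:defect} vanishes identically at $J_0$. So all $c_\beta$ vanish.
\end{proof}

\subsection{Multiples of a smooth surface}

\begin{prop}\label{prop:surface}
Let $E\subset X$ be the exceptional divisor of a primitive contraction. If $E$ is smooth, S-duality holds for all its multiples.
\end{prop}

\begin{proof}
The effective classes below $rE$ are multiples of $E$. Choose an ample $J$ with $E^2J<0$. Any $J$ will do in type II, and $J_\epsilon$ with small $\epsilon$ will do in type III. By Lemmas \ref{lem:growth}(2a) and \ref{lem:defect}, it is enough to treat this $J$.

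For semistable $F$, the map $F(-E)\to F$ vanishes by comparison of slopes. Hence the moduli stack is the smooth stack of semistable sheaves on $E$. The invariant $\Omega$ is therefore Joyce's unweighted invariant times the sign $(-1)^{1+\chi_E(F,F)}$. If $h^1(\cO_E)>0$, it vanishes, because $\operatorname{Pic}^0(E)$ acts transitively on the possible determinants in each component of $\operatorname{Pic}(E)$. Otherwise $E$ is rational, since $K_EJ<0$.

We may thus work on an arbitrary smooth rational surface $S$, with
$$
V=H^2(S,\mathbb R),\quad p=rK_S,\quad puu'=r\,uu',\quad c_2p=r(e(S)-K_S^2).
$$
For $S=E$, the series on $X$ is obtained from the one on $S$ by restricting $\zeta$ and $J$. We allow all nef $J$ with $J^2>0$ and $K_SJ<0$. Bogomolov's inequality and the Hodge index theorem give Lemma \ref{lem:bog}(1) for these $J$. Hence \eqref{eq:negl} and Sections 4.1 and 4.2 apply to them.

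The invariants do not depend on $B$. Put
$$
h_\beta=\sum_n\Omega(\gamma)\,\ee(p\beta/2)\,q^{-n-c_2p/24}.
$$
Up to monomial factors there are finitely many $h_\beta$, by twisting. Tameness means that they converge for $0<|q|<1$.

Let $\widehat S\to S$ be the blow-up of a point, with exceptional curve $\ell$, and pull back $J$ from $S$. The blow-up formula [T2, Thm.~1.2] multiplies the unweighted series by $(\vartheta_{1,0}/\eta)^r$. Our signs amount to $(-1)^{c_1^2}$, up to a factor depending only on $r$ and $K_S^2$. So $\sum\Omega\rho$ is multiplied by $\ee(r^2/4)(\lambda\Theta(\ell\zeta))^r$, for a constant $\lambda$. As in Proposition \ref{prop:transfer}, the same factor relates the series $G$, and also the series $\Delta$.

We now use induction on $r$, for all rational surfaces at once. The blow-up formula transfers tameness and the vanishing of $\Delta$ in both directions. So for each $r$ it is enough to treat one surface.

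For $r=1$, take $\mathbb P^2$. By G\"ottsche's formula for Hilbert schemes of points, $G$ is a constant multiple of $\tau_2^{1/2}e^{-2\pi\tau_2b^2}\,\overline{\vartheta_1(\zeta)}/\eta^3$. The function $\tau_2^{1/2}e^{-2\pi\tau_2b^2}|\vartheta_1|^2$ is invariant, so $G$ transforms like $1/(\eta^3\vartheta_1)$. This is \eqref{eq:S}, since $c_2p=-6$.

For $r\ge2$, take the blow-up of $\mathbb P^2$ in two points. Let $\ell_1,\ell_2$ be the exceptional curves and $\ell_0$ the third $(-1)$-curve. We use the coordinates $k_j=\beta\ell_j\in\ZZ+r/2$. Consider the following linear conditions on a function of $\beta$:
\begin{equation}\label{eq:star}
\text{on each line $\beta+\ZZ\ell_j$ it is proportional to $a(k_j)$}\qquad(j=0,1,2).
\end{equation}
The conditions for $j=1,2$ give the left side in Lemma \ref{lem:cremona}. The condition for $j=0$ gives the right side. So for every $\tau$, the only solution of \eqref{eq:star} is zero.

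By the blow-up formula, $(h_\beta)$ satisfies the $j$-th condition when $J$ is pulled back from the contraction of $\ell_j$. By \eqref{eq:negl}, changing $J$ changes $h_\beta$ by a convergent series. So for fixed $J$, the finitely many unknown series solve a linear system with convergent coefficients and convergent right sides. Its matrix has full column rank at every $\tau$. By Cramer's rule the $h_\beta$ are meromorphic and have no poles in $\mathbb H$. This proves tameness.

Finally, the coefficients $c_\beta$ of $\Delta$ do not depend on $J$. They therefore satisfy all three conditions \eqref{eq:star}, and so they vanish.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:1}
Let $X$ be a smooth projective Calabi--Yau threefold, and let $p\neq0$ be an effective class.

$(1)$ If $X'$ is a smooth projective Calabi--Yau threefold birational to $X$, then S-duality holds for $p$ on $X$ if and only if it holds for the strict transform of $p$ on $X'$.

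$(2)$ Suppose that S-duality holds for all $p'<p$ but not for $p$. Then, after finitely many flops of $p$-negative rays, either $p$ is nef, or $p=rE$ with $E$ singular and exceptional for a primitive contraction.
\end{thm}

\begin{proof}
(1) The threefolds $X$ and $X'$ are connected by flops, which preserve smoothness and the order on effective classes [KM]. Apply Proposition \ref{prop:transfer} and induction on $p$.

(2) Run the minimal model program for an effective divisor of class $p$. Flops terminate [KM]. By (1), we may assume that $p$ is nef or is negative on the ray of a contraction of type II or III. In the latter cases, if $p\in\ZZ E$, then $E$ is singular by Proposition \ref{prop:surface}. So assume that $p\notin\ZZ E$.

In type II, let $A$ be the pull-back of an ample class on $Y$. Then $pA^2>0$ and $pAE=0$. Both $p$ and $E$ are negative on the ray, so $p|_E\equiv\lambda E|_E$ with $\lambda>0$. Hence $pE^2=\lambda E^3>0$. Thus $px^2$ is positive definite on the span of $A$ and $E$. By Lemmas \ref{lem:growth}(2b) and \ref{lem:defect}, S-duality holds for $p$.

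In type III, the class $p$ corresponds on $X^+=X$ to $p+(pf)E$. Since $pf<0$, this class is smaller than $p$. So it satisfies S-duality or is not effective. By Proposition \ref{prop:transfer}, S-duality holds for $p$. Both cases contradict the assumption.
\end{proof}

\begin{thm}\label{thm:2}
Let $X$ be a smooth projective Calabi--Yau threefold. Let $D=\sum r_jD_j$ be a nonzero effective divisor with each $D_j$ smooth and $h^0(\cO_X(mD))=1$ for all $m>0$. Then S-duality holds for $D$. In particular $\widehat Z_D$ converges and satisfies \eqref{eq:S} for every ample $J$.
\end{thm}

\begin{proof}
On $X$, numerically equivalent divisors have linearly equivalent multiples. So every effective class below $D$ is the class of a subdivisor. Let $D'\le D$ be a smallest subdivisor for which S-duality fails, and apply Theorem \ref{thm:1}(2).

Flops preserve sections, and an effective nef divisor is semiample [KMM]. So $D'$ does not become nef. Hence $D'=rD_j$, and the strict transform of $D_j$ is singular after a sequence of $D_j$-negative flops.

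But let $\ell$ be a curve contracted in such a flop while $D_j$ is smooth. Then $\ell\subset D_j$, it is exceptional on $D_j$, and $K_{D_j}\ell=D_j\ell<0$. So the contracted curves are disjoint $(-1)$-curves on $D_j$, with normal bundle $\cO(-1)^{\oplus2}$ in $X$. The flop blows them down, and $D_j$ stays smooth. This is a contradiction.
\end{proof}

Smoothness was used only through Proposition \ref{prop:surface}. By Theorem \ref{thm:1}, the following would remove it from Theorem \ref{thm:2}, and would reduce the whole conjecture to nef classes.

\begin{guess}
Proposition \ref{prop:surface} also holds when $E$ is singular.
\end{guess}

We close with a check of the normalization in \eqref{eq:G}. Let $E\cong\mathbb P^2$ and $p=2E$. The series $\sum_n\Omega(\gamma)q^{-n-c_2p/24}$ for $c_1=\nu\in\{0,1\}$ is known to be
$$
-3(-1)^\nu\eta^{-6}\sum_{N\equiv-\nu\ (4)}H(N)\,q^{N/4},
$$
where $H(N)$ is the Hurwitz class number. The term $k=2$ of \eqref{eq:G} adds to it
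$$
\frac{3(-1)^\nu}{4\eta^6}\sum_{m\equiv\nu\ (2)}q^{-m^2/4}\Big(|m|\operatorname{erfc}\big(|m|\sqrt{\pi\tau_2}\big)-\frac{e^{-\pi m^2\tau_2}}{\pi\sqrt{\tau_2}}\Big).
$$
This is exactly Zagier's completion of the class number series.

\end{document}
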